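\documentclass[10pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket,booktabs,cite,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}

\title{Extending the Range of Measurement-Device-Independent Quantum Key Distribution with Partially Distinguishable Single Photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Partial distinguishability of the emitted photons is a side channel in measurement-device-independent quantum key distribution (MDI-QKD), and loss amplifies it. Memmen \emph{et al.} recently found that an indistinguishability of $\gamma=0.9999$ restricts quantum-dot MDI-QKD to about 25\,dB of loss. We first tighten their bound and show that no analysis of the standard protocol can certify key once the single-photon yield is below $1-\gamma$. We then pass this limit with the same transmitters and no additional trusted device. Each user splits the setting into an odd number $k$ of random shares, sent on separate pulses and recombined by untrusted linear optics. We prove that this lowers the basis imbalance from order $1-\gamma$ to order $(1-\gamma)^{(k+1)/2}$, whatever the mode structure of the photons. For $\gamma=0.9999$, $g^{(2)}(0)=10^{-4}$ and efficient low-noise detectors, the asymptotic key rate is positive at 50\,dB for $k=3$ and at 70\,dB for $k=5$. Under one further assumption, on the isolation of the laboratories, we obtain a penalty that is independent of the channel loss.
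\end{abstract}

\section{Introduction}
Quantum key distribution (QKD) is only as secure as the model of its devices is accurate. MDI-QKD \cite{LCQ,BP} removes the detectors from that model by handing them to an untrusted measurement unit, so the remaining assumptions concern the transmitters. Quantum dots (QDs) are attractive transmitters because they rarely emit more than one photon \cite{Schweickert,Ding}. However, the spectrum, timing or spatial mode of a photon may still reveal how it was encoded.

Duplinskiy and Sych \cite{DS} proposed to bound all such differences at once through Hong-Ou-Mandel (HOM) interference, which measures the single-photon indistinguishability $\gamma$. Memmen \emph{et al.} \cite{Memmen} carried this approach over to MDI-QKD. They found that QDs outperform weak coherent pulses (WCPs), but that both are very sensitive to $\gamma$. At $\gamma=0.9999$ their key rates vanish at 25\,dB and 21\,dB of total loss, respectively.

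This sensitivity is shared by the best available proofs for imperfect sources, whether based on the quantum coin \cite{GLLP,LP,Tamaki,CL,Sixto} or on numerical optimisation, which is optimal for a given protocol \cite{PCA}. Its cause is known: an eavesdropper, Eve, can discriminate the settings unambiguously with small probability and disguise her failures as loss \cite{CL}. Existing remedies change the trusted hardware. Side-channel-secure QKD \cite{SCS} uses phase-coherent lasers and a certified vacuum component. Passive \cite{Passive} and phase-masked \cite{Masked} transmitters rely on local measurements and on well-matched laser modes.

Here, we keep the transmitters and the HOM certificate of Ref.~\cite{Memmen}, and spread each setting over several pulses. Adding the random phases of several qubits to hide their sum is an idea from delegated quantum computation \cite{DKL,KLMO}. There it is analysed for leaks that reveal a phase either completely or not at all, and Kapourniotis \emph{et al.} \cite{KLMO} leave coherent leaks as an open question. Mode mismatch is a coherent leak. Our main step is to show that, in the measure relevant to QKD, arbitrary coherent leaks are also suppressed exponentially in the number of pulses. Linear optics then suffices to certify key at losses where every analysis of the standard protocol must fail.

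\section{Results}
We write the four BB84 states as $\ket{j}=(\ket{H}+i^j\ket{V})/\sqrt2$ with $j\in\mathbb Z_4$, so that the parity of $j$ is the basis. The source model is that of Refs.~\cite{DS,Memmen}, with mixed states allowed. Pulses are independent, and Eve receives only the emitted light. Each pulse is a mixture of photon-number states with setting-independent weights $P_0,P_1,\dots$, and changing the intensity changes only these weights. The single-photon component is $\proj{j}\otimes\sigma_j$, where $\sigma_j$ is an unknown state of all other degrees of freedom, of any dimension. The HOM test certifies, for each user, that
\begin{equation}
\frac14\sum_{j\ \mathrm{even}}\ \sum_{l\ \mathrm{odd}}\Tr(\sigma_j\sigma_l)\ \ge\ \gamma ,\qquad \gamma\ge0.82 .
\label{hom}
\end{equation}

Fix an odd integer $k$. In each round Alice sends $k$ pulses with independent, uniformly random settings $j_1,\dots,j_k$, which we call shares. Her basis $a$ and bit $x$ are defined by
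\begin{equation*}
J=j_1+\dots+j_k=a+2x \pmod 4 .
\end{equation*}
Bob does the same. The untrusted network either rejects the round or makes an announcement from which $x_A\oplus x_B$ can be inferred when the bases agree. The users then reveal their bases and decoy intensities, but never the shares. Rounds with $a_A=a_B=0$ form the key, and rounds with $a_A=a_B=1$ are tests. For $k=1$ this is standard MDI-QKD.

Call a round \emph{single-photon} if each of its $2k$ pulses contains exactly one photon. Let $Y$ be the acceptance probability of such rounds, averaged over key and test rounds, and let $e$ be their error rate in the tests. Let $Q$ and $E$ be the gain and error rate of the key rounds, and $Q_1$ the single-photon part of $Q$. Define
\begin{gather}
\delta=\frac{1-\sqrt{3\gamma-2}}{6}=\frac{1-\gamma}{4}+O\big((1-\gamma)^2\big),\qquad
\delta_k=\sum_{t>k/2}\binom kt\delta^t(1-\delta)^{k-t},\label{delta}\\
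\mathcal E(e,\Delta')=\sin^2\min\Big\{\frac\pi4,\ \arcsin\sqrt e+2\arcsin\sqrt{\Delta'}\Big\},\notag
\end{gather}
with $\mathcal E=1/2$ if $\Delta'>1$. Below its cap, $\mathcal E$ is the usual quantum-coin correction to the error rate.

\begin{theorem}\label{main}
Against general attacks, with everything outside the two transmitters untrusted, the asymptotic secret key rate per key round satisfies
\begin{equation}
R\ \ge\ Q_1\big[1-h(\mathcal E(e,\Delta'))\big]-f\,Q\,h(E),\qquad \Delta'=\frac{2\delta_k}{Y}.
\label{rate}
\end{equation}
Here $h$ is the binary entropy and $f$ the error-correction inefficiency. Moreover,
\begin{equation}
\delta_k\le\binom{k}{(k+1)/2}\delta^{(k+1)/2}\le\delta\,(4\delta)^{(k-1)/2}.
\label{tail}
\end{equation}
\end{theorem}

Consider first $k=1$. To first order, Theorem~\ref{main} gives $\Delta'=(1-\gamma)/2Y$. The expressions of Ref.~\cite{Memmen} expand to $(1+\sqrt2)^2\mu(1-\gamma)/2Y$, where $\mu=P_1$. In their channel model, and apart from dark counts, the tolerable loss therefore grows by 2.4\,dB at $\mu=0.3$ and by 6.7\,dB at $\mu=0.8$. The next result shows that little more can be gained with one pulse per user. We call the single-photon statistics \emph{symmetric} if all pairs of settings have yield $Y$, the announcement is uniformly random when the bases differ, and errors in each basis are independent flips of probability at most $1/2$.

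\begin{theorem}\label{limit}
Let $k=1$. There is a transmitter with $\Tr(\sigma_j\sigma_l)\ge\gamma$ for all $j,l$, for which Eve can reproduce any symmetric statistics with the following effect.

\textup{(a)} If $Y\le1-\gamma$, no post-processing extracts any key from the single-photon rounds.

\textup{(b)} If $Y\ge1-\gamma$ and the measurement unit reports complete Bell measurements, her Holevo information per single-photon key bit is at least $h\big(\mathcal E(e,(1-\gamma)/2Y)\big)$.
\end{theorem}

By part (b), no bound in terms of $\gamma$, $Y$ and $e$ that holds for every measurement unit can improve on the coefficient $1/2$. In particular, the expression of Ref.~\cite{Memmen} is too optimistic in this setting when $\mu<0.17$. Its fidelity includes the vacuum, whereas its yield is conditioned on single photons. Part (a) applies to every proof technique, including those of Refs.~\cite{CL,Sixto,PCA}. With direct transmission and $\gamma=0.9999$, it caps the total loss at 40\,dB, or 37\,dB for a linear-optical Bell measurement.

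For $k>1$ the imbalance is of higher order, but we must show that $Y$ does not fall just as fast. To this end we place an untrusted station next to each user. It synchronises the $k$ pulses and uses polarising beam splitters to combine the $H$ component of pulse $i$ with the $V$ component of pulse $i-1$, cyclically. The first output enters the long fibre. The other $k-1$ go to analysers, each made of two threshold detectors in the diagonal basis. The central unit interferes the two fibres on a polarising beam splitter, followed by two more analysers. A round is accepted if exactly one detector clicks in each of the $n=2k$ analysers, and the parity of the outcomes is announced. This is a Greenberger-Horne-Zeilinger analyser \cite{PZ} in which only two of the $n$ photons travel far.

The following honest model is used only to predict performance. All emitted photons have pairwise overlaps of at least $\gamma$. The QD statistics are $P_1=\mu$ and $P_2=\mu^2g/2$ with $g=g^{(2)}(0)$, as in Ref.~\cite{Memmen}. Photons routed to a station analyser are detected with probability $\eta_s$, and those routed to a central analyser with probability $\eta\le\eta_s$, so the total loss is $-10\log_{10}\eta^2$\,dB. Misalignment flips the outcome of these analysers with probabilities $e_s$ and $e_d$, respectively. Each detector has dark-count probability $P_{\rm dc}$. Put
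\begin{gather*}
Y_0=2^{1-n}\eta_s^{\,n-2}\eta^2,\qquad \nu=\frac{2P_{\rm dc}}{\mu\eta},\qquad
\lambda_\pm=1+\mu g+\nu\pm\sqrt{g+2\nu(1+\mu g)+\nu^2},\\
w=\frac{2(1-P_{\rm dc})^{2n}}{\lambda_+^n+\lambda_-^n},\qquad
\bar e=2e_d+(n-2)e_s+\frac{(n-1)(1-\gamma)}2+1-w .
\end{gather*}

\begin{theorem}\label{perf}
In this model $e,E\le\bar e$ and $\Delta'\le\bar\Delta:=2\delta_k/[Y_0(1-P_{\rm dc})^{2n}]$. If $\bar e\le1/2$ and the bracket below is positive, then
\begin{equation}
R\ \ge\ \mu^nY_0\Big[w\big(1-h(\mathcal E(\bar e,\bar\Delta))\big)-f\,h(\bar e)\Big].
\label{perfeq}
\end{equation}
\end{theorem}

Table~\ref{tab} evaluates this bound. At $\gamma=0.9999$, three pulses per user give key at 50\,dB and five give key at 70\,dB. Both lie beyond the limit of Theorem~\ref{limit}. They include all linear-optical success probabilities, which the 25\,dB of Ref.~\cite{Memmen} does not. The first row shows the standard protocol on the same hardware, close to its cutoff.

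\begin{table}[ht]
\centering
\begin{tabular}{ccccccc}
\toprule
$\gamma$ & $k$ & loss (dB) & $\bar e\le$ & $\bar\Delta\le$ & $\mathcal E\le$ & $R\ge$\\
\midrule
0.9999 & 1 & 24 & 0.0304 & 0.0252 & 0.225 & $3\times10^{-6}$\\
0.9999 & 3 & 40 & 0.0364 & 0.00183 & 0.076 & $1.8\times10^{-7}$\\
0.9999 & 3 & 50 & 0.0366 & 0.0183 & 0.201 & $6\times10^{-10}$\\
0.9999 & 5 & 70 & 0.0516 & 0.00372 & 0.119 & $1.1\times10^{-12}$\\
0.999 & 5 & 40 & 0.0481 & 0.00373 & 0.114 & $1.4\times10^{-9}$\\
\bottomrule
\end{tabular}
\caption{Values of Eq.~\eqref{perfeq}, rounded conservatively. We take $\mu=0.8$, $e_d=0.015$ and $f=1.16$ from Ref.~\cite{Memmen}, and set $g=10^{-4}$, $\eta_s=0.9$, $e_s=10^{-3}$ and $P_{\rm dc}=10^{-8}$.}
\label{tab}
\end{table}

The scaling is clearest when $g=P_{\rm dc}=e_d=e_s=0$, so that only loss and distinguishability remain. Then $w=1$, and $\bar e\le0.02$ for every odd $k\le0.02/(1-\gamma)$. Direct evaluation gives
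\begin{equation}
1-h\big(\mathcal E(0.02,\,0.036)\big)-1.16\,h(0.02)>0.02 .
\label{point}
\end{equation}
Equation~\eqref{tail} gives $\bar\Delta\le(4\delta/\eta^2)(8\sqrt\delta/\eta_s^2)^{k-1}$. For $f=1.16$ the key rate is therefore positive whenever
\begin{equation}
\eta^2\ \ge\ 112\,\delta\left(\frac{8\sqrt\delta}{\eta_s^2}\right)^{k-1}.
\label{scaling}
\end{equation}
At $\gamma=0.9999$ and $\eta_s=0.9$, each further pair of pulses per user adds 26\,dB to this guarantee. With the largest admissible $k$, the tolerable loss in dB is at least of order $(1-\gamma)^{-1}\log\frac1{1-\gamma}$ as $\gamma\to1$. For the standard protocol it is at most $10\log_{10}\frac1{1-\gamma}$.

Finally, the dependence on loss can be removed altogether at the price of one more assumption. Take $k=1$ and use the teleportation geometry of Refs.~\cite{LC,BP}. An untrusted pair source near each user sends one photon to the central unit and one into the user's laboratory. There, an uncharacterised Bell analyser measures it jointly with the user's pulse. A round is accepted if all three measurements succeed. We assume that no information leaves either laboratory until all three measurement records are fixed. Let $G_A$ be the probability, in single-photon rounds, that the central unit and Bob's analyser both succeed. Set $p_A=Y/G_A$, and define $p_B$ likewise.

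\begin{theorem}\label{shield}
Under this assumption, Eq.~\eqref{rate} holds with $\Delta'=2\delta\,(1/p_A+1/p_B)$.
\end{theorem}

With ideal pair sources, linear-optical analysers and no dark counts, $p_A=p_B=\eta_s^2/2$ at every channel loss. For the value $\gamma=0.9856$ reported in Ref.~\cite{Ding} and $\eta_s=0.9$, this gives $\Delta'<0.036$. By Eq.~\eqref{point}, single-photon pulses then yield key at any loss at which the observed error rates stay below 2\%.

\section{Discussion}
The sensitivity found in Ref.~\cite{Memmen} is unavoidable when one pulse carries a whole setting, but it is not a limit of HOM-certified transmitters. Sharing the setting raises the leak to a higher power, while each share costs only a constant factor in yield. The stations need to be close to the users, but Theorem~\ref{main} holds even if Eve operates them.

The scheme also gives QDs a second advantage over WCPs. For Poissonian pulses of low intensity, the photon numbers at the $n$ analysers are independent, and only a fraction $2^{1-n}$ of the accepted rounds is single-photon. For QDs that fraction is at least $w$, which approaches one as $g$ and the dark counts vanish.

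The suppression itself (Lemma~\ref{share}) holds for any four states. It therefore covers any pulse-by-pulse leak of bounded fidelity, as considered in Refs.~\cite{CL,PCA}. It can also be applied to whole pulses, multi-photon part included, in which case no decoy states are needed. Section~\ref{sharing} gives both statements.

Several limitations remain. First, the pulses must be independent. A side channel that depends jointly on all shares of a round is not suppressed. Second, the stations need purer sources than the baseline $g=0.02$ of Ref.~\cite{Memmen}, for which Eq.~\eqref{perfeq} certifies no key at $k=3$. Values below $10^{-4}$ have been measured \cite{Schweickert}, but not together with the indistinguishabilities in Table~\ref{tab}. Third, the absolute rates are low, so sharing is useful mainly beyond the range of the standard protocol. We do not claim higher rates than protocols with different trusted hardware \cite{SCS,Passive,Masked}. Fourth, Theorem~\ref{shield} reaches present-day values of $\gamma$ only through its isolation assumption and good pair sources. Lastly, our rates are asymptotic, as are those of Ref.~\cite{Memmen}.

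\section{Methods}
\subsection{Asymptotic key rate}\label{asym}
The intensity of each pulse is chosen independently. As in Ref.~\cite{Memmen}, we work in the limit of infinitely many rounds and decoy settings \cite{LMC}, with the signal intensity used in almost all rounds. The observed gains are related to the photon-number-resolved yields by a tensor power of the injective single-pulse relation. They therefore determine $Y$, $e$, $Q_1$, $G_A$ and $G_B$. Photon numbers do not depend on the settings and may be given to Eve. We also concede to her all rounds that are not single-photon \cite{GLLP}.

For the remaining rounds we use the complementarity theorem \cite{Koashi} in the following form. Suppose that Alice's key bits are the outcomes of measuring qubits in a fixed basis. Suppose also that the outcomes in a mutually unbiased basis could have been predicted, from public data and Bob's systems, with error rate at most $e_{\rm ph}\le1/2$. Then a fraction $1-h(e_{\rm ph})$ of these bits is secret, before the cost of error correction. To prove Eq.~\eqref{rate}, it thus suffices to show that one may take $e_{\rm ph}=\mathcal E(e,\Delta')$.

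\subsection{Basis imbalance from the HOM overlap}
Let $\ket{\psi_0},\dots,\ket{\psi_3}$ purify the four states of a transmitter, with the purifying system kept by the user. Expand them as $\ket{\psi_j}=\sum_{m\in\mathbb Z_4}i^{mj}\ket{\chi_m}$. The vectors $\chi_m$ need not be orthogonal, but Parseval's identity gives $\sum_m\|\chi_m\|^2=1$. We define the \emph{imbalance} of the purifications as
\begin{equation*}
D=\|\chi_2\|^2+\|\chi_3\|^2 .
\end{equation*}
It vanishes for ideal BB84 states. To relate it to the quantum coin, give the user an ancilla qubit with states $\ket{j^*}=(\ket0+i^{-j}\ket1)/\sqrt2$, and set
\begin{equation}
\ket{\Phi_a}=\frac1{\sqrt2}\sum_{j\in\{a,a+2\}}\ket{j^*}\ket{\psi_j}
=\ket0\big(\ket{\chi_0}+(-1)^a\ket{\chi_2}\big)+\ket1\big(\ket{\chi_1}+(-1)^a\ket{\chi_3}\big).
\label{Phi}
\end{equation}
Measuring the ancilla of $\Phi_a$ in the basis $\{\ket{a^*},\ket{(a+2)^*}\}$ reproduces the emission in basis $a$. The two ancilla bases are mutually unbiased. From Eq.~\eqref{Phi}, $\|\Phi_0-\Phi_1\|^2=4D$, that is,
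\begin{equation*}
\Rea\braket{\Phi_0|\Phi_1}=1-2D .
\end{equation*}
We use this overlap because the fidelity of the two average emitted states does not by itself ensure unbiased ancilla bases.

\begin{lemma}\label{overlap}
Under Eq.~\eqref{hom}, the single-photon states have purifications with $D\le\delta$.
\end{lemma}
\begin{proof}
Let $S=(\sigma_0+\sigma_2)/2$ and $T=(\sigma_1+\sigma_3)/2$, so that $\Tr ST\ge\gamma$. Choose vectors $y_j=\sqrt{\sigma_j}\,r_j$ with $\|r_j\|\le1$ to maximise
\begin{equation*}
c=\Rea\braket{u|v},\qquad u=(y_0+y_2)/2,\quad v=(y_1+y_3)/2 .
\end{equation*}
The maximum exists because each $\sqrt{\sigma_j}$ is compact. Since $\proj{y_j}\le\sigma_j$, we can purify $\sigma_j$ as $\ket{\phi_j}=\ket{y_j}\ket0+\ket{b_j}$. Here the $b_j$ purify the remainders $\sigma_j-\proj{y_j}$, using subspaces of the purifying system that are orthogonal to each other and to $\ket0$. Take $\ket{\psi_j}=\ket j\ket{\phi_j}$. For $j$ even and $l$ odd, $\braket{j^*|l^*}\braket{j|l}=1/2$. Hence
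\begin{equation*}
1-2D=\frac14\Rea\sum_{j\ \mathrm{even}}\sum_{l\ \mathrm{odd}}\braket{y_j|y_l}=c .
\end{equation*}

At the maximum, $\braket{y_j|v}=q_j:=\|\sqrt{\sigma_j}\,v\|\le\|v\|$ for $j=0,2$. So $\braket{u|v}=c=(q_0+q_2)/2$. The operator $S'=S-\proj u$ is positive, and
\begin{equation*}
\braket{v|S'|v}=\tfrac14(q_0-q_2)^2\le(\|v\|-c)^2 .
\end{equation*}
The same holds for $T'=T-\proj v$ with $u$ and $v$ exchanged. Expanding $\Tr ST$ and using $\Tr S'T'\le\Tr S'\,\Tr T'$, we find
\begin{align*}
\gamma&\le c^2+(\|u\|-c)^2+(\|v\|-c)^2+(1-\|u\|^2)(1-\|v\|^2)\\
&\le 3c^2+1-4cz+z^4,\qquad z=\sqrt{\|u\|\|v\|}\in[\sqrt c,1].
\end{align*}
The last expression is convex in $z$. Its value at $z=1$ exceeds that at $z=\sqrt c$ by $1-c(2-\sqrt c)^2\ge0$. Therefore $\gamma\le3c^2-4c+2$.

It remains to select the root. For unit vectors $r,r'$, the choice $y_j=\sigma_jr$ for even $j$ and $y_j=\sigma_jr'$ for odd $j$ is admissible. Thus $c\ge\|ST\|\ge\|\sqrt S\sqrt T\|^2$, the last quantity being the spectral radius of $ST$. Also $\gamma\le\|\sqrt S\sqrt T\|_2^2\le\|\sqrt S\sqrt T\|$, because $\|\sqrt S\sqrt T\|_1\le1$. So $c\ge\gamma^2>2/3$, and hence $c\ge(2+\sqrt{3\gamma-2})/3=1-2\delta$.
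\end{proof}

\subsection{Basis imbalance of a shared setting}\label{sharing}
\begin{lemma}\label{share}
Let $k$ be odd, and suppose that four single-pulse states have purifications with $D\le\delta$. Then the four $k$-pulse states labelled by $J$ have purifications with imbalance at most $\delta_k$.
\end{lemma}
\begin{proof}
For $\mathbf m\in\mathbb Z_4^k$ write $\chi_{\mathbf m}=\chi_{m_1}\otimes\dots\otimes\chi_{m_k}$, and let $\mathbf 1=(1,\dots,1)$. Given $J$, the vector $\mathbf j$ of shares is uniform among those with sum $J$. The mean of $i^{(\mathbf m-\mathbf m')\cdot\mathbf j}$ is therefore $i^{tJ}$ if $\mathbf m-\mathbf m'=t\mathbf 1$, and zero if $\mathbf m-\mathbf m'$ is not a multiple of $\mathbf 1$. The state of the $k$ purified pulses is thus
\begin{equation*}
\rho_J=\sum_{\mathbf d}\proj{V_{\mathbf d}^J},\qquad \ket{V^J_{\mathbf d}}=\sum_{t\in\mathbb Z_4}i^{tJ}\ket{\chi_{\mathbf d+t\mathbf 1}},
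\end{equation*}
where $\mathbf d$ runs over any set of representatives of the cosets of $\mathbb Z_4\mathbf 1$. (The parity of non-orthogonal states has a similar block structure \cite{BMS}.)

Call $\mathbf m$ \emph{bad} if more than half of its entries lie in $\{2,3\}$. Adding $2\cdot\mathbf 1$ exchanges $\{0,1\}$ with $\{2,3\}$ in every entry. As $k$ is odd, exactly one of $\mathbf m$ and $\mathbf m+2\cdot\mathbf 1$ is bad. Each coset therefore has exactly two bad elements, and they differ by $\pm\mathbf 1$. Choose its representative $\mathbf d$ so that these are $\mathbf d+2\cdot\mathbf 1$ and $\mathbf d+3\cdot\mathbf 1$.

With orthonormal labels $\ket{\mathbf d}$, the vector $\sum_{\mathbf d}\ket{\mathbf d}\ket{V^J_{\mathbf d}}$ purifies $\rho_J$. Its $t$-th Fourier component is $\sum_{\mathbf d}\ket{\mathbf d}\ket{\chi_{\mathbf d+t\mathbf 1}}$. The imbalance is therefore
\begin{equation*}
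\sum_{\mathbf m\ \mathrm{bad}}\ \prod_{i=1}^k\|\chi_{m_i}\|^2=\sum_{t>k/2}\binom ktD^t(1-D)^{k-t}\le\delta_k .\qedhere
\end{equation*}
\end{proof}
Equation~\eqref{tail} follows from the union bound and $\binom k{(k+1)/2}\le2^{k-1}$.

Two other inputs to Lemma~\ref{share} are useful. If each emitted state has fidelity at least $1-\epsilon$ with $\ket j$, choose purifications with $\braket{j,0|\psi_j}\ge\sqrt{1-\epsilon}$. The ideal states have no components $m=2,3$, so
\begin{equation*}
D\le\frac14\sum_j\big\|\ket{\psi_j}-\sqrt{1-\epsilon}\ket{j,0}\big\|^2\le\epsilon .
\end{equation*}
For a whole QD pulse, $D$ is additive over photon-number sectors. The vacuum contributes zero. Any sector can be given $D\le1/2$, since multiplying $\psi_j$ by $(-1)^j$ turns $D$ into $1-D$. Hence $D\le P_1\delta+P_2/2$. With this value in place of $\delta$, Theorem~\ref{main} holds with all rounds counted as single-photon.

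\subsection{Impact on the phase-error rate}
We now apply the quantum-coin argument \cite{GLLP,LP,Tamaki,CL}, which we recall to fix the constants.

\begin{proof}[Proof of Theorem~\ref{main}]
Build $\Phi_0,\Phi_1$ as in Eq.~\eqref{Phi} from the purifications of Lemmas~\ref{overlap} and~\ref{share}. Adjust the global phase of $\Phi_1$ so that their overlap is real and at least $1-2\delta_k$. In each single-photon round, each user may equivalently prepare $(\ket0\ket{\Phi_0}+\ket1\ket{\Phi_1})/\sqrt2$, where the first qubit is a coin whose $Z$ value is the basis. This replacement is legitimate because the shares are never disclosed.

Sifting selects $Z\otimes Z=+1$ on the two coins. In that subspace they form one qubit, whose $X$ operator is $X\otimes X$. With $c_A,c_B$ the two overlaps, the probability of $Z\otimes Z=+1$ and $X\otimes X=-1$ is $(1-c_Ac_B)/4\le\delta_k$. These events are independent across rounds, and Eve cannot change their frequency. A fraction $Y/2$ of the rounds is sifted and accepted. Among those, the frequency of $X\otimes X=-1$ is therefore asymptotically at most $\Delta'=2\delta_k/Y$.

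In each sifted and accepted round, measure both ancillas in the test basis, and let $b=1$ if the result contradicts the announcement. For coin value 1 this is an observed test error. For coin value 0 it is a phase error. Let $p_{ab}$ be the joint probability of coin value $a$ and of $b$. For each $b$ the unnormalised coin state is a positive $2\times2$ matrix, so
\begin{equation*}
\langle X\otimes X\rangle\le2\sum_b\sqrt{p_{0b}\,p_{1b}} .
\end{equation*}
For general attacks, discard a random, vanishing fraction of the rounds, in which the coins may be taken to be measured in $X\otimes X$. Measure the rounds one after another. The inequality holds for the probabilities conditioned on all earlier outcomes. Its right side is concave, so it holds for their averages, and by Azuma's inequality it holds asymptotically for the frequencies. With $p_a=\sum_bp_{ab}$,
\begin{equation*}
1-2\Delta'\le2\sqrt{p_0p_1}\Big[\sqrt{e\,e_{\rm ph}}+\sqrt{(1-e)(1-e_{\rm ph})}\Big]\le\cos\big(\arcsin\sqrt{e_{\rm ph}}-\arcsin\sqrt e\big).
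\end{equation*}
Since $\arccos(1-2\Delta')=2\arcsin\sqrt{\Delta'}$, we obtain $\min\{e_{\rm ph},1/2\}\le\mathcal E(e,\Delta')$. Section~\ref{asym} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shield}]
Regard all untrusted devices as part of Eve. Only the count of $X\otimes X=-1$ changes. Drop the sifting condition, and read $X\otimes X$ as the product of the two single-coin outcomes. An accepted round with $X\otimes X=-1$ has outcome $-1$ on one of the coins. If it is Alice's, the round is also one in which the central unit and Bob's analyser succeeded. By assumption their records are fixed without access to any of her pulses. They are thus independent of her coin outcomes, which are independent of each other and equal $-1$ with probability at most $\delta$. Such rounds have asymptotic frequency at most $\delta G_A$, and those due to Bob's coin at most $\delta G_B$. Dividing the sum by $Y/2$ gives the claim.
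\end{proof}

\subsection{Attacks on the single-pulse protocol}
\begin{proof}[Proof of Theorem~\ref{limit}]
Let both users have $\sigma_j=\proj{\varphi_a}$, where $a=j\bmod2$ and $\braket{\varphi_0|\varphi_1}=\sqrt\gamma$.

(a) Eve performs unambiguous discrimination of $\varphi_0$ and $\varphi_1$ on each photon, succeeding with probability $1-\sqrt\gamma$. At least one attempt succeeds with probability $1-\gamma$, whatever the settings. She then measures both polarisations in a basis so revealed and announces their parity. If a complete Bell measurement is expected, she draws its other bit at random. When the bases agree her announcement is correct. When they differ, one of her outcomes is uniformly random, and so is the announcement. Random flips and rejections produce the required error rates and yield. Every element of her measurement is a product operator. Given her record, Alice's and Bob's settings are therefore independent, and no key can be distilled \cite{Maurer}.

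(b) Eve first applies a state-separation filter \cite{CB} to the two mode states. Write $\ket{ab}=\ket{\varphi_a}\ket{\varphi_b}$ and $\ket\omega=(\ket{00}+\ket{11})/\sqrt{2+2\gamma}$. Let $\Pi$ project onto the orthogonal complement of $\ket{00}$ and $\ket{11}$. The filter fails with POVM element
\begin{equation*}
M=\frac{1-Y}{1+\gamma}\Big[\,2\proj\omega+(1-\gamma)\Pi\,\Big],
\end{equation*}
which satisfies $0\le M\le1$ for $Y\ge1-\gamma$. We have $\braket{00|M|00}=\braket{11|M|11}=\braket{00|M|11}=1-Y$. The states $\ket{01}$ and $\ket{10}$ have weight $2\gamma/(1+\gamma)$ on $\omega$ and $(1-\gamma)/(1+\gamma)$ on $\Pi$, so they also fail with probability $1-Y$. After success, the normalised images of $\ket{00}$ and $\ket{11}$ have overlap $1-(1-\gamma)/Y=:\cos\theta$.

Put $\alpha_1=\arcsin\sqrt e$ and $\alpha_0=\min\{\pi/4,\alpha_1+\theta\}$. A channel can increase the overlap of two pure states, so Eve can map the image of $\ket{aa}$ to a probe qubit $\cos\alpha_a\ket0+\sin\alpha_a\ket1$. Controlled on the probe, she applies the key-basis Pauli operator to Alice's polarisation. She then performs and announces the Bell measurement. Test rounds have error rate $\sin^2\alpha_1=e$, and rounds with different bases give uniform outcomes. Key rounds have no errors, and she adds the required ones by flipping the announcement. In key rounds the probe is left in $\cos\alpha_0\ket0+(-1)^{x_A}\sin\alpha_0\ket1$. Its Holevo information is $h(\sin^2\alpha_0)$, and $\sin^2\alpha_0=\mathcal E(e,(1-\gamma)/2Y)$.
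\end{proof}

\subsection{Performance of the linear-optical network}
\begin{proof}[Proof of Theorem~\ref{perf}]
Number Alice's pulses $1,\dots,k$ and Bob's $k+1,\dots,n$. The central beam splitter exchanges the $V$ components of the two fibres and so joins the two cycles. Analyser $i$ then receives the $H$ component of pulse $i$ and the $V$ component of pulse $i-1$, modulo $n$. Call an accepted single-photon round \emph{good} if it has no dark count.

\emph{Good rounds.} Every analyser receives a photon only if all photons are $H$ or all are $V$, which has probability $2^{1-n}$. Good rounds therefore have probability $Q_{\rm g}=\mu^nY_0(1-P_{\rm dc})^{2n}$. In particular $Y\ge Y_0(1-P_{\rm dc})^{2n}$, which gives $\Delta'\le\bar\Delta$.

The all-$V$ amplitude differs from the all-$H$ amplitude by the phase $i^{J_A+J_B}$ and a cyclic shift $C$ of the $n$ mode states. The product of the analyser outcomes thus has mean $\Rea(i^{J_A+J_B}\langle C\rangle)$. For equal bases, the announced parity is $a\oplus x_A\oplus x_B$ except with probability $(1-\Rea\langle C\rangle)/2$. This is at most $1-\langle\Pi_{\rm sym}\rangle$, where $\Pi_{\rm sym}$ projects onto the symmetric subspace.

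Let $S_{il}$ swap the mode states of photons $i$ and $l$. The sum of all transpositions equals $\binom n2$ on the trivial representation of the symmetric group and at most $\binom n2-n$ on every other irreducible one \cite{DiSh}. Hence
\begin{equation*}
1-\Pi_{\rm sym}\le\frac1n\sum_{i<l}(1-S_{il}).
\end{equation*}
Each $\langle S_{il}\rangle$ is a pairwise overlap, so it is at least $\gamma$. Adding misalignment by the union bound, good rounds have error rate at most $(n-1)(1-\gamma)/2+2e_d+(n-2)e_s$.

\emph{All rounds.} Let $H_i$ and $V_i$ be the photon numbers of pulse $i$ in the two polarisations, and put $\xi=P_{\rm dc}/\eta$. Given these numbers, the analysers click independently. Analyser $i$, with efficiency $t_i\in\{\eta,\eta_s\}$, clicks with probability at most
\begin{equation*}
t_i(H_i+V_{i-1})+2P_{\rm dc}\le t_i\big[(H_i+\xi)+(V_{i-1}+\xi)\big].
\end{equation*}
For every setting, $\langle H_i\rangle=\langle V_i\rangle=m/2$ with $m=\mu+\mu^2g$, and $\langle H_iV_i\rangle=\mu^2g/4$. Expand the product over $i$. Each analyser selects one of its two terms, and the average over pulse $i$ depends only on the selections at analysers $i$ and $i+1$. Thus the gain in any basis obeys
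\begin{equation*}
Q\le\eta^2\eta_s^{\,n-2}\Tr K^n,\qquad
K=\begin{pmatrix}m/2+\xi&\ \mu^2g/4+m\xi+\xi^2\\[2pt] 1& m/2+\xi\end{pmatrix}.
\end{equation*}
The eigenvalues of $K$ are $\mu\lambda_\pm/2$, so $Q\le\mu^nY_0(\lambda_+^n+\lambda_-^n)/2=Q_{\rm g}/w$.

Good rounds therefore make up at least a fraction $w$ of the accepted rounds, and of the accepted single-photon rounds. Counting every other round as an error gives $e,E\le\bar e$. Insert $Q_1\ge Q_{\rm g}$ and $Q\le Q_{\rm g}/w$ into Eq.~\eqref{rate}. Since $Q_{\rm g}/w\ge\mu^nY_0$, Eq.~\eqref{perfeq} follows.
\end{proof}

\section{Data Availability}
No experimental or simulated data were produced. All numerical values follow by substitution into the formulas above.

\begin{thebibliography}{99}
\bibitem{LCQ} H.-K. Lo, M. Curty and B. Qi, Phys. Rev. Lett. \textbf{108}, 130503 (2012).
\bibitem{BP} S. L. Braunstein and S. Pirandola, Phys. Rev. Lett. \textbf{108}, 130502 (2012).
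\bibitem{Schweickert} L. Schweickert \emph{et al.}, Appl. Phys. Lett. \textbf{112}, 093106 (2018).
\bibitem{Ding} X. Ding \emph{et al.}, Nat. Photon. \textbf{19}, 387 (2025).
\bibitem{DS} A. Duplinskiy and D. Sych, Phys. Rev. A \textbf{104}, 012601 (2021); arXiv:1908.04703.
\bibitem{Memmen} J. Memmen, Y. Lasars, T. Heindel, N. Walk and A. Pappa, ``Benchmarking single-photon sources for measurement-device-independent quantum key distribution,'' arXiv:2610.42041 (2026).
\bibitem{GLLP} D. Gottesman, H.-K. Lo, N. L\"utkenhaus and J. Preskill, Quantum Inf. Comput. \textbf{4}, 325 (2004).
\bibitem{LP} H.-K. Lo and J. Preskill, Quantum Inf. Comput. \textbf{7}, 431 (2007).
\bibitem{Tamaki} K. Tamaki, H.-K. Lo, C.-H. F. Fung and B. Qi, Phys. Rev. A \textbf{85}, 042307 (2012).
\bibitem{CL} G. Curr\'as-Lorenzo, M. Pereira, G. Kato, M. Curty and K. Tamaki, Optica Quantum \textbf{3}, 525 (2025).
\bibitem{Sixto} X. Sixto \emph{et al.}, ``Finite-key security analysis of decoy-state QKD with source and detector imperfections,'' arXiv:2606.29943 (2026).
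\bibitem{PCA} M. Pereira, G. Curr\'as-Lorenzo and M. Ara\'ujo, ``Optimal key rates for quantum key distribution with partial source characterization,'' arXiv:2510.13085 (2025).
\bibitem{SCS} X.-B. Wang, X.-L. Hu and Z.-W. Yu, Phys. Rev. Applied \textbf{12}, 054034 (2019).
\bibitem{Passive} W. Wang \emph{et al.}, Phys. Rev. Lett. \textbf{130}, 220801 (2023).
\bibitem{Masked} K. Tamaki, M. Curty, A. Mizutani and \'A. Navarrete, ``Deterministic QKD source robust against side-channel attacks,'' arXiv:2607.28063 (2026).
\bibitem{DKL} V. Dunjko, E. Kashefi and A. Leverrier, Phys. Rev. Lett. \textbf{108}, 200502 (2012).
\bibitem{KLMO} T. Kapourniotis, D. Leichtle, L. Music and H. Ollivier, ``Plugging leaks in fault-tolerant quantum computation and verification,'' arXiv:2510.03227 (2025).
\bibitem{PZ} J.-W. Pan and A. Zeilinger, Phys. Rev. A \textbf{57}, 2208 (1998).
\bibitem{LC} H.-K. Lo and H. F. Chau, Science \textbf{283}, 2050 (1999).
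\bibitem{LMC} H.-K. Lo, X. Ma and K. Chen, Phys. Rev. Lett. \textbf{94}, 230504 (2005).
\bibitem{Koashi} M. Koashi, New J. Phys. \textbf{11}, 045018 (2009).
\bibitem{BMS} C. H. Bennett, T. Mor and J. A. Smolin, Phys. Rev. A \textbf{54}, 2675 (1996).
\bibitem{Maurer} U. M. Maurer, IEEE Trans. Inf. Theory \textbf{39}, 733 (1993).
\bibitem{CB} A. Chefles and S. M. Barnett, J. Phys. A \textbf{31}, 10097 (1998).
\bibitem{DiSh} P. Diaconis and M. Shahshahani, Z. Wahrsch. Verw. Gebiete \textbf{57}, 159 (1981).
\end{thebibliography}
\end{document}
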